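\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sht}{sht}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sw}{sw}

\begin{document}

\title[The wild McKay correspondence and abelian Sylow subgroups]{The wild McKay correspondence for groups with abelian Sylow subgroups}
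\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute stringy motives of linear quotients in characteristic $p$ by finite groups with abelian Sylow $p$-subgroups. For a class of representations containing all permutation and projective modules of such groups, the stringy motive is a rational function and satisfies the duality asked for by Wood and Yasuda. No resolution of singularities is used. For cyclic Sylow subgroups we obtain a closed formula valid for every representation without pseudo-reflections. It determines the Euler characteristic of a crepant resolution and leads to a proof of a conjecture of Fan.
\end{abstract}

\maketitle

\section{Introduction}

In the form due to Batyrev \cite{Bat} and Denef--Loeser \cite{DL}, the McKay correspondence writes the stringy motive of a complex quotient singularity as a finite sum over conjugacy classes. The first wild counterpart is due to Yasuda \cite{Y14}. Let $G=\ZZ/p$ act in characteristic $p$ on a $d$-dimensional space $V$, with Jordan blocks of sizes $d_1,\dots,d_l$. Put $X=V/G$, $D_V=\sum_\lambda d_\lambda(d_\lambda-1)/2$ and $\sht_V(s)=\sum_\lambda\sum_{0\le a<d_\lambda}\lfloor as/p\rfloor$. He proved that for $D_V\ge p$,
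\begin{equation}\label{eq:yasuda}
M_\st(X)=\LL^d+\frac{\LL^{l-1}(\LL-1)\sum_{s=1}^{p-1}\LL^{s-\sht_V(s)}}{1-\LL^{p-1-D_V}},
\end{equation}
and that a crepant resolution of $X$ has Euler characteristic $p$. Later he showed \cite[Theorem 1.3]{Y24} that for every finite $G\subset GL(V)$ without pseudo-reflections,
\begin{equation}\label{eq:mckay}
M_\st(V/G)=\int_{\Delta_G}\LL^{d-v},
\end{equation}
where $\Delta_G$ is the moduli space of $G$-torsors over $k((t))$ and $v$ is a function recalled below.

The right side of \eqref{eq:mckay} is an infinite sum, and it has been evaluated for few groups. Tavernier and Yasuda \cite{TY26} treated $\ZZ/p\rtimes\ZZ/m$, and Fan \cite{Fan} counted points for extensions of $\ZZ/p$ by tame abelian groups. For $\ZZ/p^\nu$, the function $v$ and convergence criteria were found by Tanno and Yasuda \cite{TY21,Tan}. Whether the sum is rational, and whether it satisfies a Poincar\'e duality, is asked in \cite{WY2} and \cite[\S\S5--6]{Yopen}.

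We answer both questions for the following representations. Call $V$ \emph{admissible} if a Sylow $p$-subgroup $P$ of $G$ is abelian and $V|_P$ is a direct sum of modules of two kinds:
\begin{itemize}
\item[(a)] modules induced from a representation of a subgroup $R\subset P$ that factors through a cyclic quotient of $R$;
\item[(b)] \emph{exponential} modules $\sigma\mapsto\exp(\chi(\sigma)N)$, where $\chi\colon P\to(k,+)$ is a nonzero homomorphism and $N$ is a nilpotent Jordan block of size between $2$ and $p$.
\end{itemize}
For any abelian $P$, all permutation, monomial and projective representations are admissible. So are the representations of $SL_2(\FF_q)$ on tuples of binary forms of degree less than $p$. If $P$ is cyclic, every representation is admissible.

For a torsor whose connected component has stabilizer $H$, put $w=\codim V^H-v$. Let
\[
Z_V=\int_{\Delta_G}T^{v}=\sum_a[v^{-1}(a)]\,T^a,
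\]
and let $\vee$ denote the substitution $(\LL,T)\mapsto(\LL^{-1},T^{-1})$ in rational functions.

\begin{thm}[Section \ref{ss:dual}]\label{thm:A}
Let $V$ be a faithful admissible representation. Then $Z_V$ is a rational function in $\LL$ and $T^{1/r}$ for some $r>0$, with a product of factors $1-\LL^aT^b$ as a denominator, and
\[
Z_V^\vee=\int_{\Delta_G}T^{-w}.
\]
If $G$ has no pseudo-reflection and $M_\st(X)$ converges, then $M_\st(X)$ is a rational function in $\LL^{1/r}$ and
\[
\LL^d\,M_\st(X)^\vee=\int_{\Delta_G}\LL^{w}.
\]
\end{thm}

The last integral is the stringy motive of $X$ at the origin (see \cite[\S7]{Yopen}), so this is the duality of \cite[\S6]{Yopen}. The first assertion needs no convergence. Proposition \ref{prop:formula} gives $Z_V$ explicitly as a sum over lattice points of cones.

For cyclic $P$ the sum has a uniform closed form. Let $|P|=p^\nu>1$ and let $Q_m\subset P$ have order $p^m$. Write $a=\sum a_ip^i$ for $p$-adic expansions. For $1\le e\le\nu$, let $D_e$ be the sum of $\sum_{0\le a<b}a_0$ over the sizes $b$ of the Jordan blocks of a generator of $Q_e$. Put $D_V=D_1$ and
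\[
\omega_i=\frac{p^{2i+1}+1}{p^i(p+1)},\qquad
\Lambda_e=\sum_{i=0}^{e-1}\omega_iD_{e-i}-p^e+1 .
\]

Let $c\in N_G(Q_m)$ have order prime to $p$. Over $\bar k$, each indecomposable summand of $V$ under $Q_m\rtimes\langle c\rangle$ is one Jordan block for $Q_m$, say of size $d_\lambda$. With $\eps$ as in Section \ref{ss:conv}, let $c$ act on its socle layers by $\eps(\gamma_{\lambda,a})$, $0\le a<d_\lambda$, starting from the socle. For $m>0$, let $\sigma\mapsto c^{-1}\sigma c$ act on $Q_1$ by $\eps(\theta)\in\FF_p^\times$. Let $\Omega(m,c)$ be the finite set of
\[
x=(x_0,\dots,x_{m-1})\in(\theta+\ZZ)\times\ZZ^{m-1},\qquad 0\le x_h<p^{m-h},
\]
such that $x_0$ and all other nonzero $x_h$ are $p$-adic units. For $m=0$ it consists of the empty tuple. Finally put
\begin{gather*}
\beta_a(x)=\frac1p\sum_{0\le h\le i<m}a_i\,\omega_{i-h}\,x_h,\qquad u_i(x)=\sum_{h\le i}p^{i-h}x_h,\\
\alpha_c(x)=\sum_\lambda\sum_{0\le a<d_\lambda}\bigl(\beta_a(x)+\{\gamma_{\lambda,a}-\beta_a(x)\}\bigr)-\sum_{0\le i<m}\Bigl\lceil\frac{(p-1)u_i(x)}{p}\Bigr\rceil .
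\end{gather*}

\begin{thm}[Section \ref{ss:cyclic}]\label{thm:B}
Suppose that $G\subset GL(V)$ has no pseudo-reflection and that $P\ne1$ is cyclic. Then $M_\st(X)$ converges if and only if $D_V\ge p$. In that case
\[
M_\st(X)=\sum_{m=0}^{\nu}\sum_{c}\sum_{x\in\Omega(m,c)}\LL^{d-\alpha_c(x)}\prod_{h:\,x_h\ne0}\frac{1-\LL^{-1}}{1-\LL^{-p^{m-h-1}\Lambda_{m-h}}},
\]
where $c$ runs over the $p$-regular conjugacy classes of $N_G(Q_m)$.
\end{thm}

For $G=\ZZ/p$ we have $\alpha_1(s)=\sht_V(s)+d-l-s$, which recovers \eqref{eq:yasuda}. In general, let $\ell_m$ be the number of $p$-regular classes of $N_G(Q_m)$, and let $e_\st(X)$ be the value of $M_\st(X)$ at $\LL^{1/r}=1$. It equals $e_{\mathrm{top}}(Y)$ for every crepant resolution $Y\to X$.

\begin{thm}[Section \ref{ss:crepant}]\label{thm:C}
In the situation of Theorem \ref{thm:B}, let $k$ be algebraically closed.
\begin{enumerate}
\item If $D_V\ge p$, then
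\[
e_\st(X)=\ell_0+\sum_{m=1}^{\nu}\ell_m\,\frac{p-1}{\Lambda_m}\prod_{e=1}^{m-1}\Bigl(1+\frac{p-1}{\Lambda_e}\Bigr).
\]
\item This number is at most the number of isomorphism classes of indecomposable $kG$-modules. Equality holds exactly when $|P|=p=D_V$.
\item If $Y\to V/G$ is a crepant resolution and $V/P$ also has one, then $e_{\mathrm{top}}(Y)$ is the number of isomorphism classes of indecomposable $kG$-modules.
\end{enumerate}
\end{thm}

Part (3) is \cite[Conjecture 1.3]{Fan}, whose tame case was known.

To prove Theorem \ref{thm:A}, we stratify $\Delta_G$ by the degrees of a Witt vector modulo finitely many submodules. We show that $v$ is built from continuous piecewise linear functions of these degrees and their fractional parts. The class of a stratum is an average of products of entries of triangular matrices, and $\vee$ turns each matrix into its inverse. Combined with Stanley's reciprocity theorem, this gives the duality. The use of Stanley's theorem for functional equations is familiar from zeta functions of groups; see Voll \cite{Voll}. Rationality results for other counts of wild abelian extensions are due to Gundlach \cite{Gun}.

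Section \ref{s:covers} constructs the stratification, and Section \ref{s:v} computes $v$ on it. Section \ref{s:rec} proves the reciprocity law. Section \ref{s:main} deduces the three theorems and gives closed formulas for two families of non-cyclic groups. Section \ref{s:remarks} describes what remains open.

\subsection{Convention}\label{ss:conv}
The field $k$ is perfect of characteristic $p>0$. It contains a primitive $n_0$-th root of unity $\zeta$, where $n_0$ is the prime-to-$p$ part of $|G|$. We put $\eps(\gamma)=\zeta^{n_0\gamma}$ for $\gamma\in\frac1{n_0}\ZZ$. Braces denote fractional parts, $W$ denotes Witt vectors, and $\underline a$ is a Teichm\"uller lift. We write $\kappa$ for an algebraically closed extension of $k$, and put $K=\kappa((t))$, with absolute Galois group $G_K$ and $\val t=1$.

Suppose a $G$-torsor over $K$ has a component $\operatorname{Spec}L$ with stabilizer $H$. Then $\Xi=(\cO_L\otimes V)^H$ is free of rank $d$ over $\cO_K$, and $v$ is the valuation of the determinant of a basis of $\Xi$. It is additive in $V$. The space $\Delta_G$ is that of \cite{ToY}. The class of a constructible subset of it can be computed from any geometrically bijective parametrization.

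Classes are taken in the completed Grothendieck ring of \cite{Y24}. There $[Y]=\LL^m[Y']$ whenever all geometric fibers of a morphism $Y\to Y'$ are universally homeomorphic to quotients of $\mathbb A^m$ by finite linear groups. In particular, we need not distinguish varieties from their perfections. The Poincar\'e realization shows that $\ZZ((\LL^{-1/r}))$ embeds in this ring. From now on $V$ is faithful and admissible.

\section{Covers of the formal disk}\label{s:covers}

In this section we describe $\Delta_G$ by Witt vectors and compute the classes of its strata.

\subsection{Sectors}
A \emph{sector} is a pair $(Q,c)$ of a $p$-subgroup $Q\subset G$ and an element $c\in N_G(Q)$ of order $n$ prime to $p$. We put
\[
H=Q\rtimes\langle c\rangle,\quad \Gamma=N_G(Q)\cap C_G(c),\quad s=t^{1/n},\quad K_1=\kappa((s)),
\]
and let $c$ act on $K_1$ by $c(s)=\eps(-1/n)s$. This defines a surjection $G_K\to\langle c\rangle$. A \emph{cover of type $(Q,c)$} is a surjection $G_K\to H$ lifting it, up to conjugation by $Q$. We write $L/K$ for the corresponding extension.

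\begin{lem}\label{lem:sector}
The isomorphism classes of $G$-torsors over $K$ correspond bijectively to the $\Gamma$-orbits of covers of type $(Q,c)$, where $(Q,c)$ runs over the sectors up to conjugacy. The image of $\Gamma$ in $\operatorname{Aut}Q$ has order prime to $p$.
\end{lem}

\begin{proof}
The image of a homomorphism $G_K\to G$ is an extension of a tame cyclic group by a $p$-group $Q$. The cyclic quotient has a generator distinguished by $\eps$. By the Schur--Zassenhaus theorem, this generator has a lift $c$ of the same order, unique up to $Q$-conjugacy. An element conjugating one cover of type $(Q,c)$ to another normalizes $Q$ and $cQ$, so it lies in $Q\Gamma$. The last assertion holds because $C_G(Q)$ contains a Sylow $p$-subgroup of $G$.
\end{proof}

Let $c$ act on $Q\otimes W(k)$ through conjugation on $Q$. For $j\in\ZZ$ put $A_j=0$ if $p\mid j$, and otherwise
\[
A_j=\{f\in Q\otimes W(k)\mid c(f)=\underline{\eps(-j/n)}\,f\}.
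\]
These modules are periodic in $j$. Replacing $c$ by $c^{-1}$ replaces $A_j$ by $A_{-j}$. We regard a $W(k)$-module $A$ of finite length as an affine space of dimension $\len A$, with $\kappa$-points $A\otimes_{W(k)}W(\kappa)$. Let $I_0$ be the set of nonzero characters $\psi\colon Q\to\QQ_p/\ZZ_p$, and put $B_\psi=(\ker\psi)\otimes W(k)$.

\begin{lem}\label{lem:normal}
Covers of type $(Q,c)$ correspond $\Gamma$-equivariantly to finite sums
\[
f=\sum_{j>0}f_j\,\underline{s}^{-j},\qquad f_j\in A_j(\kappa),
\]
such that for each $\psi\in I_0$ some $f_j$ lies outside $B_\psi$. If $z_\psi$ is the largest such $j$, then the Swan conductor of $\psi$ over $K_1$ is
\begin{equation}\label{eq:swan}
u_\psi=\max\{p^iz_{p^i\psi}\mid i\ge0,\ p^i\psi\ne0\}.
\end{equation}
\end{lem}

\begin{proof}
Artin--Schreier--Witt theory gives a map
\[
\bigoplus_{j>0,\ p\nmid j}(Q\otimes W(\kappa))\,\underline s^{-j}\longrightarrow\Hom(G_{K_1},Q).
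\]
It is bijective for $Q=\ZZ/p$. Both sides are exact functors of $Q$, so it is always bijective. Lifts of $G_K\to\langle c\rangle$ modulo $Q$-conjugacy are classified by $H^1(G_K,Q)=\Hom(G_{K_1},Q)^{\langle c\rangle}$, and invariance means $f_j\in A_j$. A lift is surjective exactly when no $\psi\in I_0$ kills $f$. Formula \eqref{eq:swan} is the classical conductor formula; see \cite[Proposition 3.3]{KW} and, for algebraically closed residue fields, \cite[\S3]{OP}.
\end{proof}

The same construction works over a ring of parameters. There an invariant $f$ defines a $Q$-torsor with a compatible action of $c$, hence a family of $G$-torsors.

\subsection{The stratification by degrees}\label{ss:deg}
Enlarge $(B_\psi)$ to a family of submodules $B_i\subset Q\otimes W(k)$, indexed by a finite $\Gamma$-set $I\supset I_0$, such that $\eta B_i=B_{\eta i}$ for $\eta\in\Gamma$. The family will be chosen in Proposition \ref{prop:shape}. For any finite sum $f$ with $f_j\in A_j$, let $\deg_if$ be the largest $j$ with $f_j\notin B_i$, or $0$ if there is none. For $z\in\ZZ_{\ge0}^I$ put
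\[
Y_z=\{f\mid\deg f\le z\},\qquad \Delta_z=\{f\mid\deg f=z\}.
\]
The covers of type $(Q,c)$ form the union of the $\Delta_z$ with $\supp z\supset I_0$. Setting $b_j(S)=\len(A_j\cap\bigcap_{i\notin S}B_i)$ for $S\subset I$, we have $b_j(\emptyset)=0$, $b_0=0$ and
\[
\len Y_z=\sum_{j>0}b_j(\{i\mid z_i\ge j\}).
\]
Let $1_S$ be the indicator vector of $S$. For $\eta$ in the stabilizer $\Gamma_z$, define
\[
\mu_\eta(z)=\sum_{S\subset\supp z,\ \eta S=S}(-1)^{|S/\langle\eta\rangle|}\,\LL^{\len Y_{z-1_S}}.
\]

\begin{prop}\label{prop:class}
For each subgroup $\Gamma'\subset\Gamma_z$, the class $[\Delta_z/\Gamma']$ lies in $\ZZ[\LL]$ and equals $|\Gamma'|^{-1}\sum_{\eta\in\Gamma'}\mu_\eta(z)$.
\end{prop}

\begin{proof}
The maps $Y_z/p^{i+1}Y_z\to Y_z/p^iY_z$ are equivariant torsors under vector spaces. The stabilizer of a point of the base acts on the fiber by affine maps, through a group of order prime to $p$. So it has a fixed point and the action is linear. Hence $[Y_z/\Gamma']=\LL^{\len Y_z}$, which gives
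\[
\sum_{z'\le z\ \mathrm{mod}\ \Gamma'}[\Delta_{z'}/\Gamma'_{z'}]=\LL^{\len Y_z}.
\]
These equations determine all the classes by induction on $z$, and show that they lie in $\ZZ[\LL]$. The proposed values satisfy the same equations. Indeed, substituting them gives
\[
\frac1{|\Gamma'|}\sum_{\eta\in\Gamma'}\ \sum_{z'\le z,\ \eta z'=z'}\mu_\eta(z'),
\]
and each inner sum is $\LL^{\len Y_z}$ by M\"obius inversion on a product of chains.
\end{proof}

\section{The $v$-function}\label{s:v}

We now express $v$ in terms of degrees. Fix a cover $L/K$ of type $(Q,c)$. Modules in this section are taken over $\kappa$. The valuation of an element of $L\otimes U$ is the least valuation of its coordinates.

\subsection{Uniserial modules}
Let $U$ be an $H$-module that is uniserial over $Q$, with socle series $0=U_0\subset U_1\subset\cdots$. Let $c$ act on $U_{a+1}/U_a$ by $\eps(\gamma_a)$.

\begin{lem}\label{lem:tri}
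Suppose that for $0\le a<\dim U$ there are $y_a\in(L\otimes U_{a+1})^Q$ whose images in $L\otimes(U_{a+1}/U_a)$ are nonzero constants. Suppose that the numbers $\beta_a=-\val y_a$ are distinct modulo $\frac1n\ZZ$. Then
\[
v_U=\sum_a\bigl(\beta_a+\{\gamma_a-\beta_a\}\bigr),\qquad \dim U^H=\#\{a\mid\gamma_a-\beta_a\in\ZZ\}.
\]
\end{lem}

\begin{proof}
By Galois descent, $y_0,\dots,y_a$ form a $K_1$-basis of $(L\otimes U_{a+1})^Q$. By the hypothesis on the $\beta_a$, the valuation of a $K_1$-linear combination is the least valuation of its terms.

Replace $y_a$ by its projection to the $\eps(\gamma_a)$-eigenspace of $c$. The valuation does not drop, since $c$ is an isometry. It does not rise, since we only added a combination of $y_0,\dots,y_{a-1}$. Now $t^by_a$, for $b\in\frac1n\ZZ$, is invariant exactly when $b\in\gamma_a+\ZZ$, and integral exactly when $b\ge\beta_a$. So $\Xi$ has the triangular basis $t^{\beta_a+\{\gamma_a-\beta_a\}}y_a$, which gives the first formula.

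Since $\beta_0=0$, the number $\gamma_a-\beta_a$ can be an integer only for $a=0$. As $U^Q=U_1$, the second formula follows.
\end{proof}

Part (a) of the next lemma uses the monomial basis of \cite{TY21}. Its tame twist for $|Q|=p$ is treated in \cite{TY26}. For $Q=(\ZZ/p)^2$, two-dimensional modules of the kind in (b) were studied by Yamamoto; see \cite[\S1.1]{TY26}.

\begin{lem}\label{lem:beta}
The hypothesis of Lemma \ref{lem:tri} holds in the following cases.
\begin{itemize}
\item[(a)] The group $Q=\langle\sigma\rangle$ is cyclic and $\sigma$ has one Jordan block on $U$. Let $L_i$ be the fixed field of $\sigma^{p^i}$, and $l_i$ the ramification jump of $L_{i+1}/L_i$. Then $n\beta_a=\sum_ia_il_i/p^{i+1}$.
\item[(b)] The module $U|_Q$ is exponential, with homomorphism $\chi$. Let $\chi_m\colon Q\otimes W(\kappa)\to\kappa$ be the linear extension of $\sigma\mapsto\chi(\sigma)^{p^m}$. Then
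\[
n\beta_a=a\cdot\max\{j/p^m\mid 1\le m\le\operatorname{rank}Q,\ \chi_m(f_j)\ne0\}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Choose Artin--Schreier generators $g_i\in L_{i+1}$ with $\sigma^{p^i}g_i=g_i+1$ and $\val g_i=-l_i/(np^{i+1})$. Put $g^{(a)}=\prod g_i^{a_i}$ and $\delta=\sigma-1$. The operator $\delta^{p^i}=\sigma^{p^i}-1$ is $L_i$-linear. Applying these operators in decreasing order of $i$ gives $\delta^ag^{(a)}=\prod a_i!\ne0$.

Identify $U^*$ with $\kappa[\delta]/(\delta^{\dim U})$, and let $y_a\in\Hom_Q(U^*,L)$ send $1$ to $g^{(a)}$. Its coordinates are the $\delta^hg^{(a)}$, so it has the required form and $\val y_a=\val g^{(a)}$. These valuations are distinct modulo $\frac1n\ZZ$ because $p\nmid l_i$.

(b) Write $\chi=\sum\xi_i\psi_i$ with $\xi_i\in\kappa$ and $\psi_i\in\Hom(Q,\FF_p)$. Choose $g_i\in L$ with $g_i^p-g_i=\sum_j\psi_i(f_j)s^{-j}$. Then $g=\sum\xi_ig_i$ satisfies $\sigma g=g+\chi(\sigma)$. Taking $p$-th roots of the equations repeatedly gives, for every $M$,
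\[
g=\sum_{m=1}^M\sum_j\chi_m(f_j)^{1/p^m}s^{-j/p^m}+\sum_i\xi_ig_i^{1/p^M}.
\]
The valuations of the terms of the last sum tend to $0$ as $M\to\infty$. Also $\val g<0$, because $Q$ acts trivially on the residue field and $\chi\ne0$. The exponents $j/p^m$ are distinct, so $-n\val g$ is the largest one with $\chi_m(f_j)\ne0$. It lies in $\ZZ[1/p]\setminus\ZZ$.

The span of $\chi_1,\dots,\chi_m$ is constant once it first fails to grow, so only $m\le\operatorname{rank}Q$ matter. Now take $y_a=\exp(-gN)u$ with $u\in U_{a+1}\setminus U_a$. Its valuation is $a\val g$. These are distinct modulo $\frac1n\ZZ$ since $a<p$.
\end{proof}

\subsection{Admissible modules}

\begin{lem}\label{lem:decomp}
Each indecomposable summand $M$ of $V|_H$ is of the form $\Ind_{H'}^HU$, where $H'=R\rtimes C'$ with $R\subset Q$ and $C'\subset\langle c\rangle$. Here either $U|_R$ is one Jordan block for a cyclic quotient of $R$, or $R=Q$ and $U|_Q$ is exponential.
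\end{lem}

\begin{proof}
By Mackey's formula, $V|_Q$ is a sum of modules $\Ind_R^QS$, with $(R,S)$ of one of the two kinds in the statement. A Jordan block of size divisible by $p$ is induced from the subgroup of index $p$. So in the first case we may assume $p\nmid\dim S$. Then $\Ind_R^QS$ is indecomposable, with vertex $R$ and source $S$. As $Q$ is abelian, it determines the pair $(R,S)$.

Since $p\nmid[H:Q]$, the module $M$ is a summand of $\Ind_Q^H(M|_Q)$, hence of some $\Ind_R^HS$. Let $C'$ be the stabilizer in $\langle c\rangle$ of $R$ together with the isomorphism class of $S$. Then $S$ extends to $H'=R\rtimes C'$. In the first case, use conjugation on the quotient of $\kappa[R/\ker S]$ by a power of its radical. In the second, $C'$ rescales $\chi$, and we let it act by diagonal matrices rescaling $N$.

Thus $\Ind_R^{H'}S$ is the sum of the twists of this extension by the characters of $C'$. So $M$ is a summand of $\Ind_{H'}^HU$ for one such twist $U$. Over $Q$, the latter module is a sum of pairwise non-isomorphic indecomposable modules, permuted transitively by $c$. It is therefore indecomposable, and equals $M$.
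\end{proof}

By a \emph{piecewise linear} function we mean a continuous function that is linear, with rational coefficients, on each cone of a finite rational fan.

\begin{prop}\label{prop:shape}
For each sector $(Q,c)$ there are a family $(B_i)_{i\in I}$ as in Section \ref{ss:deg}, piecewise linear functions $\phi,\beta_1,\dots,\beta_{d'}$ on $\RR_{\ge0}^I$, and rational numbers $\gamma_1,\dots,\gamma_{d'}$, with the following properties. The function $\phi$ is positive away from the origin. Every cover of type $(Q,c^{\pm1})$ and degree $z$ satisfies
\begin{gather*}
v=\phi(z)+\rho_\pm(\beta(z)),\quad\text{where }\rho_\pm(\beta)=\frac{d-d'}2+\sum_a\{\pm\gamma_a-\beta_a\},\\
\dim V^H=\#\{a\mid\pm\gamma_a-\beta_a(z)\in\ZZ\}.
\end{gather*}
\end{prop}

\begin{proof}
For each exponential summand of $V|_Q$, add to the $B_\psi$ the kernels of the $\chi_m$ with $1\le m\le\operatorname{rank}Q$, and their $\Gamma$-conjugates.

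For a finite separable extension $F'/F$ of local fields over $\kappa$, let $\sw(F'/F)$ be the discriminant exponent minus $[F':F]-1$. In a tower,
\[
\sw(F''/F)=[F'':F']\sw(F'/F)+\sw(F''/F').
\]
The conductor-discriminant formula gives, for $R\subset Q$,
\begin{equation}\label{eq:disc}
\sw(L^R/K)=\sw(L^R/K_1)=\sum_{\psi\in I_0,\ \psi|_R=0}u_\psi .
\end{equation}
If $R'\subset R$ has index $p$, then the jump $l$ of $L^{R'}/L^R$ satisfies
\begin{equation}\label{eq:jump}
(p-1)l=\sw(L^{R'}/K_1)-p\sw(L^R/K_1).
\end{equation}
By \eqref{eq:swan}, all these numbers are piecewise linear functions of $z$.

Take a summand $M=\Ind_{H'}^HU$ as in Lemma \ref{lem:decomp}, and put $K'=L^{H'}$ and $h=[H:H']$. We have $(\cO_L\otimes M)^H=(\cO_L\otimes U)^{H'}$. An $\cO_K$-basis consists of the products of an $\cO_K$-basis $(o_i)$ of $\cO_{K'}$ with an $\cO_{K'}$-basis $(y_a)$. Up to sign, its determinant is
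\[
\prod_{g\in H/H'}g(\det(y_a))\cdot\det(g\,o_i)^{\dim U}.
\]
Hence
\[
v_M(L/K)=v_U(L/K')+\tfrac12\dim U\cdot\bigl(\sw(K'/K)+h-1\bigr),
\]
where $v_U$ is normalized with respect to $K'$. For permutation modules this is the formula of \cite{WY1}. Here $\sw(K'/K)=\sw(L^R/K)/|C'|$ is piecewise linear in $z$.

Let $c$ act on a uniformizer of $L$, to first order, by $\xi$. Then $\xi^{|Q|}=\eps(-1/n)$, so $c^h$ acts on a uniformizer of $L^R$ by $\xi^{h|R|}=\eps(-1/|C'|)$. Thus $L/K'$ has type $(R,c^h)$.

Apply Lemmas \ref{lem:tri} and \ref{lem:beta} to $U$ and $L/K'$, first dividing by the kernel of $R$ on $U$ in the Jordan block case. The resulting $\beta_a$ are piecewise linear in $z$, by formulas that are the same for $c$ and $c^{-1}$. The $\gamma_a$ are the exponents of the eigenvalues of $c^h$, so they change sign when $c$ is inverted. Also $M^H\cong U^{H'}$. Summing over the summands gives both formulas, with $d'=\sum\dim U$.

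It remains to make $\phi$ positive, and we may assume $Q\ne1$. Put $|z|=\max z_i$. Let $l$ be the last lower jump of $L/K_1$, so $l\ge\max u_\psi\ge|z|$. Some $\sigma\ne1$ acts trivially on $\cO_L/\mathfrak m_L^{l+1}$. Therefore $(1\otimes\sigma)y\equiv y$ modulo $\mathfrak m_L^{l+1}$ for all $y\in\Xi$. Since $V$ is faithful, a nonzero constant linear form vanishes on $\Xi$ modulo $\mathfrak m_L^{l+1}$. So $v\ge|z|/|H|$.

If $z$ is the degree of a cover, then so is $mz$ for every positive $m\equiv1\pmod{pn}$: replace $s$ by $s^m$ in $f$. As $\rho_\pm$ is bounded and $\phi$ is homogeneous, $\phi(z)\ge|z|/|H|$ for all such $z$. We may therefore replace $\phi$ by $\max\{\phi,|z|/|H|\}$.
\end{proof}

\section{A reciprocity law}\label{s:rec}

This section is combinatorial. Let $J$ be a finite set. Let $b_j(S)$, for $j\in\ZZ$ and $S\subset J$, be integers that are periodic in $j$, with $b_j(\emptyset)=0$ and $b_0(S)=0$. For $z\in\ZZ_{\ge0}^J$ put $S_j(z)=\{i\mid z_i\ge j\}$. For $z\in\ZZ_{>0}^J$ put
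\[
\mu(z)=\sum_{S\subset J}(-1)^{|S|}\,\LL^{\sum_{j>0}b_j(S_j(z-1_S))}.
\]
A star will mark objects defined with $b_j^*=b_{-j}$ in place of $b_j$.

\begin{prop}\label{prop:rec}
Let $\phi,\beta_1,\dots,\beta_{d'}$ be piecewise linear on $\RR_{\ge0}^J$, with $\phi>0$ away from the origin. Let $\rho\colon(\QQ/\ZZ)^{d'}\to\QQ$ be any function. Then
\[
\Phi=\sum_{z\in\ZZ_{>0}^J}\mu(z)\,T^{\phi(z)+\rho(\beta(z))}
\]
is a rational function in $\LL$ and a root of $T$, with a product of factors $1-\LL^aT^b$, $b>0$, as a denominator. Moreover
\[
\Phi^\vee=\sum_{z\in\ZZ_{>0}^J}\mu^*(z)\,T^{\phi(z)-\rho(-\beta(z))}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: factorization.} Define a triangular matrix $\tau_j$, indexed by the subsets of $J$, by
\[
\tau_j(S,S')=\sum_{S\subset S''\subset S'}(-1)^{|S'\setminus S''|}\,\LL^{b_j(S'')}.
\]
It is the conjugate of the diagonal matrix $(\LL^{b_j(S)})_S$ by the inclusion matrix of subsets. Hence
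\begin{equation}\label{eq:inverse}
\tau_j^\vee=\tau_j^{-1},\qquad\tau_0=1 .
\end{equation}
As $S$ varies, the sets $S_j(z-1_S)$ range independently over the sets between $S_{j+1}(z)$ and $S_j(z)$. Therefore
\begin{equation}\label{eq:product}
\mu(z)=\prod_{j>0}\tau_j(S_{j+1}(z),S_j(z)).
\end{equation}

A chain $\emptyset=R_0\subsetneq\dots\subsetneq R_m=J$ defines a relatively open cone $\pi$ of dimension $m$. It consists of the $z$ that take a constant value $j_a$ on $R_a\setminus R_{a-1}$, with $j_1>\dots>j_m>j_{m+1}:=0$. These cones partition $\RR_{>0}^J$. On $\pi$, the function $\mu$ equals
\[
\mu_\pi(z)=\prod_{a=1}^m\tau_{j_a}(R_{a-1},R_a)\,\LL^{\sum_{j_{a+1}<j<j_a}b_j(R_a)}.
\]
Extend $\mu_\pi$ to all lattice points in the span of $\pi$, by the rule $\sum_{x<j<y}=-\sum_{y\le j\le x}$ for $y\le x$.

\emph{Step 2: one cone.} Subdivide the cones $\pi$ by a rational hyperplane arrangement into relatively open cones $\cC$ on which $\phi$ and $\beta$ are linear. Fix $\cC\subset\pi$, extend $\phi$ and $\beta$ linearly to its span, and put $F(z)=\mu_\pi(z)T^{\phi(z)+\rho(\beta(z))}$. By periodicity, translation by a vector of a suitable sublattice of finite index multiplies $F$ by a monomial in $\LL$ and $T$, whose exponents are linear in the vector.

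Stanley's theorem \cite{Sta} says that the generating series of the lattice points of $\cC$ and of $-\overline{\cC}$ are rational functions, which agree up to the sign $(-1)^{\dim\cC}$. Averaging over characters gives the same statement on each coset of the sublattice. We can specialize to our monomials because $\phi>0$ on $\overline\cC\setminus\{0\}$. Thus $\sum_{z\in\cC}F(z)$ is rational, with a denominator as claimed, and its dual is
\[
(-1)^{\dim\cC}\sum_{z\in\overline\cC}\mu_\pi(-z)^\vee\,T^{\phi(z)-\rho(-\beta(z))}.
\]
By continuity, $\phi$ and $\beta$ here are the original functions.

\emph{Step 3: summation over cones.} For $z\in\overline\pi$ we have
\[
\sum_{\cC\subset\pi,\ z\in\overline\cC}(-1)^{\dim\cC}=(-1)^{\dim\pi}.
\]
Indeed, both sides are the compactly supported Euler characteristic of the intersection of $\pi$ with a small open cube around $z$. So it remains to compute, for $z\in\ZZ_{\ge0}^J$, the sum
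\begin{equation}\label{eq:local}
\sum_{\pi:\ z\in\overline\pi}(-1)^{\dim\pi}\mu_\pi(-z)^\vee .
\end{equation}
Put $\upsilon_j=\tau_{-j}^\vee$, which is $(\tau_j^*)^{-1}$ by \eqref{eq:inverse}. For $z\in\overline\pi$,
\[
\mu_\pi(-z)^\vee=\prod_{a=1}^m\Bigl(\upsilon_{j_a}(R_{a-1},R_a)\prod_{j_{a+1}\le j\le j_a}\upsilon_j(R_a,R_a)^{-1}\Bigr).
\]
Choosing $\pi$ with $z\in\overline\pi$ amounts to choosing, for each $j\ge0$, a chain
\[
S_{j+1}(z)=C_0\subsetneq\dots\subsetneq C_h=S_j(z).
\]
Since $\upsilon_j(\emptyset,\emptyset)=1$, the sum \eqref{eq:local} is the product over $j\ge0$ of
\[
\sum_{C_0\subsetneq\dots\subsetneq C_h}(-1)^h\prod_{a=1}^h\upsilon_j(C_{a-1},C_a)\prod_{a=0}^h\upsilon_j(C_a,C_a)^{-1}.
\]
This is the usual formula for an entry of the inverse of a triangular matrix, so it equals $\tau_j^*(S_{j+1}(z),S_j(z))$. The factor with $j=0$ is $1$ if all $z_i>0$, and $0$ otherwise. In the first case the other factors multiply to $\mu^*(z)$, by \eqref{eq:product}.
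\end{proof}

\section{Stringy motives and the McKay correspondence}\label{s:main}

\subsection{Rationality and duality}\label{ss:dual}
Write $Z_V=\sum Z_{Q,c}$ according to the decomposition of Lemma \ref{lem:sector}.

\begin{prop}\label{prop:formula}
With the data of Proposition \ref{prop:shape},
\[
Z_{Q,c}=\frac1{|\Gamma|}\sum_{\eta\in\Gamma}\ \sum_{\eta z=z,\ \supp z\supset I_0}\mu_\eta(z)\,T^{\phi(z)+\rho_+(\beta(z))}.
\]
This series is rational, and $Z_{Q,c}^\vee=T^{-\codim V^H}Z_{Q,c^{-1}}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:class}, the total coefficient attached to $z$ is $[\Delta_z/\Gamma_z]/[\Gamma:\Gamma_z]$. It vanishes when $\Delta_z$ is empty, and otherwise the exponent is the value of $v$ on $\Delta_z$. This proves the formula.

Fix $\eta$ and the support of $z$. Let $J$ be the set of $\eta$-orbits in that support, and restrict the $b_j$ of Section \ref{ss:deg} to unions of these orbits. Then $\mu_\eta$ is the function $\mu$ of Section \ref{s:rec}, and $\mu^*$ is the corresponding function for $c^{-1}$. By Proposition \ref{prop:rec}, $Z_{Q,c}$ is rational. Its dual is given by the formula for $Z_{Q,c^{-1}}$, with $-\rho_+(-\beta)$ in place of $\rho_-(\beta)$. Again only degrees of covers contribute, and for these
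\[
\rho_+(-\beta)+\rho_-(\beta)=d-\#\{a\mid\gamma_a+\beta_a\in\ZZ\}=\codim V^H.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The assertions on $Z_V$ follow by summing over sectors. Suppose that $M_\st(X)$ converges. By \eqref{eq:mckay}, the series $Z_V$ then converges at $T=\LL^{-1}$, with sum $\LL^{-d}M_\st(X)$.

Write $Z_V=F_1/F_2$ in lowest terms over $\QQ[\LL^{1/r},T^{1/r}]$. The identity $F_2Z_V=F_1$ specializes at $T=\LL^{-1}$. If $F_2$ vanished there, so would $F_1$, and both would be divisible by $\LL^{1/r}T^{1/r}-1$. So the sum of the series is the value of the rational function. The same holds for $\int T^{-w}$, because $v+w$ is bounded. Finally, the specialization commutes with $\vee$.
\end{proof}

\subsection{The formula for cyclic Sylow subgroups}\label{ss:cyclic}
We use the notation of the introduction. For $i<m$, restricting $k[\delta]/(\delta^b)$ to $k[\delta^{p^i}]$ shows that
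\begin{equation}\label{eq:digits}
\sum_\lambda\sum_{0\le a<d_\lambda}a_i=D_{m-i},
\end{equation}
where the $d_\lambda$ are the block sizes for $Q_m$.

\begin{lem}\label{lem:Lambda}
If $D_V\ge p$, then $\Lambda_1=D_V-p+1\ge1$, and $\Lambda_e>1$ for $2\le e\le\nu$.
\end{lem}

\begin{proof}
By faithfulness, $Q_e$ has a block of size greater than $p^{e-1}$. By \eqref{eq:digits}, each of $D_2,\dots,D_e$ is at least $p^{e-1}(p-1)/2$. Since $\omega_i\ge1$ and $\omega_{e-1}>p^e/(p+1)$,
\[
\Lambda_e-1>p^{e-1}\Bigl(\frac{(e-1)(p-1)}2-\frac p{p+1}\Bigr).
\]
The right side is positive unless $p=e=2$. In that case $D_1\ge2$ forces $Q_2$ to have a block of size $4$ or two blocks of size $3$. So $\Lambda_2=D_2+\frac32D_1-3\ge D_2\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Up to conjugacy, the sectors are the pairs $(Q_m,c)$ in the statement. Indecomposable modules of $Q_m\rtimes\langle c\rangle$ are single Jordan blocks, because every Jordan block extends to this group, as in Lemma \ref{lem:decomp}. For $m=0$ there is one cover, with $v=\sum\{\gamma_{\lambda,0}\}$.

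Let $m>0$; for the parameter spaces below, compare \cite{OP}. Call $u$ a \emph{level} if it is a positive $p$-adic unit in $\theta+\ZZ$. For $j>0$ we have $A_j=W_m(k)$ if $j/n$ is a level, and $A_j=0$ otherwise. Since $p\theta\equiv\theta\pmod\ZZ$, the number of levels not exceeding a positive $u\in\theta+\ZZ$ is
\[
\#\bigl((\theta+\ZZ)\cap(u/p,u]\bigr)=\lceil(p-1)u/p\rceil .
\]

Let $f_{j,i}$ be the Witt coordinates of $f_j$. Let $nu_i$ be the Swan conductor of the characters of order $p^{i+1}$, and put $u_{-1}=0$. By \eqref{eq:swan}, $u_i$ is the maximum of $pu_{i-1}$ and the $j/n$ with $f_{j,i}\ne0$. Put $x_i=u_i-pu_{i-1}$. Then $x_0$ is any level, and each later $x_i$ is $0$ or any positive integer prime to $p$.

The covers with given $x$ form a product of affine lines and punctured affine lines, of class
\[
(1-\LL^{-1})^{\#\{i\mid x_i\ne0\}}\,\LL^{\sum_i\lceil(p-1)u_i(x)/p\rceil}.
\]
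The group $\Gamma$ acts by Teichm\"uller scalars, hence diagonally. By inclusion-exclusion over coordinate subspaces, the quotient has the same class.

From \eqref{eq:disc} and \eqref{eq:jump} we get
\[
l_i/n=p^iu_i-(p-1)\sum_{h<i}p^hu_h=p^i\sum_{h\le i}\omega_{i-h}x_h .
\]
So the numbers in Lemma \ref{lem:beta}(a) are the $\beta_a(x)$. By Lemma \ref{lem:tri}, the stratum contributes $(1-\LL^{-1})^{\#\{i\mid x_i\ne0\}}\LL^{d-\alpha_c(x)}$ to \eqref{eq:mckay}.

Now put $e=m-h$ and increase $x_h$ by $p^e$. Then $\beta_a(x)$ increases by the integer $p^{e-1}\sum_{i<e}\omega_ia_{h+i}$, and the sum of ceilings increases by $p^{e-1}(p^e-1)$. By \eqref{eq:digits}, $\alpha_c(x)$ increases by $p^{e-1}\Lambda_e$. Thus the integral converges exactly when all $\Lambda_e$ are positive. By Lemma \ref{lem:Lambda}, this is equivalent to $D_V\ge p$. Summing the geometric series gives the formula.
\end{proof}

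\subsection{Two non-cyclic families}

\begin{example}
Let $G\subset(k,+)$ have order $q=p^\nu$, and let $\sigma\in G$ act by $\exp(\sigma N)$, where $N\ne0$ is nilpotent with blocks of sizes $d_\lambda\le p$. By Lemmas \ref{lem:tri} and \ref{lem:beta}(b), every nontrivial torsor has $v=\sum_\lambda\sum_{0\le a<d_\lambda}\lceil a\beta\rceil$, where
\[
\beta=\max\{j/p^m\mid 1\le m\le\nu,\ \chi_m(f_j)\ne0\}.
\]
The forms $\chi_1,\dots,\chi_\nu$ are independent, by the Moore determinant. Hence the torsors with $\beta\le b$, together with the trivial one, form an affine space of dimension
\[
\sum_{m=1}^\nu\bigl(\lfloor p^mb\rfloor-\lfloor p^{m-1}b\rfloor\bigr)=\lfloor qb\rfloor-\lfloor b\rfloor .
\]
So $\beta=j/q$ with $q\nmid j$, and this locus has class $(\LL-1)\LL^{j-1-\lfloor j/q\rfloor}$. It follows that for $D_V\ge q$, formula \eqref{eq:yasuda} holds with $p$ replaced by $q$ throughout, including in $\sht_V$.
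\end{example}

\begin{example}
Let $G$ be an elementary abelian $p$-group and $V$ a permutation representation. The ramification filtration of a torsor is a flag $1=R_0\subsetneq\dots\subsetneq R_m\subset G$, with upper jumps $j_1>\dots>j_m>0$ prime to $p$. Put $j_{m+1}=0$, $r_a=\operatorname{rank}R_a$ and $c_a=\codim V^{R_a}$. Then $v=\sum_a(c_a-c_{a-1})(j_a+1)/2$.

The torsors with this filtration have $f_j=0$ for $j>j_1$ and $f_j\in R_a\otimes\kappa$ for $j_{a+1}<j\le j_a$. In addition, $f_{j_a}$ avoids the $\FF_p$-rational hyperplanes of $(R_a/R_{a-1})\otimes\kappa$. Summing geometric series, we find that $Z_V$ equals
\[
\sum\ \prod_{a=1}^m\frac{\LL^{(r_a-r_{a-1})(j_a-\lfloor j_a/p\rfloor)}\,T^{(c_a-c_{a-1})(j_a+1)/2}}{1-\LL^{(p-1)r_a}T^{pc_a/2}}\prod_{h=0}^{r_a-r_{a-1}-1}(1-p^h\LL^{-1}).
\]
The sum is finite: it runs over all flags, and all jumps with $j_a-j_{a+1}\le p$. For the regular representation of $(\ZZ/2)^2$ it gives $M_\st(X)=\LL^4+4\LL^3+\LL^2$, in agreement with the Euler number $6$ in \cite{Fan}.
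\end{example}

\subsection{Crepant resolutions}\label{ss:crepant}
Here $k$ is algebraically closed, and the hypotheses of Theorem \ref{thm:B} hold.

\begin{lem}\label{lem:crepant}
If $V/P$ has a crepant resolution, then $|P|=p=D_V$.
\end{lem}

\begin{proof}
The stringy motive of $V/P$ converges, so $D_V\ge p$. Let $1\ne Q\subset P$. A general point of $V^Q$ has stabilizer $Q$ in $P$, so $V/Q\to V/P$ is \'etale there. Translating by this point, we get a crepant resolution $Y\to X'$ of an affine neighborhood $X'$ of the origin in $V/Q$. The variety $V/Q$ is factorial, since $Q$ is a $p$-group. It is singular at the origin, by purity of the branch locus. So the exceptional locus $E\subset Y$ is a nonempty divisor. Since $V/Q_1$ is terminal for $D_V>p$ by \cite{Y19}, we get $D_V=p$.

Suppose $\nu\ge2$, and take $Q=Q_2$. By \eqref{eq:digits}, all blocks of $Q$ have size at most $2p$, and either one has size $2p$ or at least two have size greater than $p$. The nontrivial blocks of $Q_1$ are $p$ blocks of size $2$. So in Theorem \ref{thm:B} for $V/Q$, the terms with $m=1$ add up to $\sum_{x=1}^{p-1}\LL^{d-p+x}$. For $m=2$,
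\[
\alpha_1(x)=\frac{\Lambda_2x_0+\Lambda_1x_1}p-\Bigl\{\frac{x_0}p\Bigr\}-\Bigl\{\frac{x_1}p\Bigr\}+\sum_{\lambda,a}\{-\beta_a(x)\}>\sum_{\lambda,a}\{-\beta_a(x)\}.
\]
A run of $p$ indices $a$ with the same digit $a_1$ contributes at least $(p-1)/2$ to the last sum, and there are at least two runs. Hence $\alpha_1(x)>1$, and $M_\st(V/Q)=\LL^d+\LL^{d-1}+\cdots$. As $[V/Q]=\LL^d$, the part of the stringy motive over the singular locus has leading term $\LL^{d-1}$. The part over the singular locus of $X'$ is $[E]$. Therefore $E$ is irreducible.

The complement of an affine open subset of $Y$ meeting $E$ is a divisor not containing $E$. By factoriality it is linearly equivalent to $-bE$ with $b\ge0$. In fact $b>0$, since otherwise the open set would contain a complete curve. Hence $-E$ is ample over $X'$.

Let $\widetilde V$ be the blowup of $V$ along $V^{Q_1}$. In suitable charts, a generator of $Q_1$ acts by $\xi\mapsto\xi+y$ and fixes the other coordinates, where $y=0$ is the exceptional divisor. So $\widetilde V/Q_1$ is smooth. It is crepant over $V/Q_1$, since the discrepancy of the blowup and the different are both $p-1$ (cf.\ \cite{FL}). The group $Q/Q_1$ acts on it freely in codimension one, because $Q$ moves $V^{Q_1}$. It has a fixed point over the origin, because $Q$ is unipotent.

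Thus $\widetilde V/Q$ is crepant over $V/Q$, and by purity it is singular at a point over the origin. Its only exceptional divisor is relatively anti-ample and has discrepancy $0$. As $Y$ is smooth and crepant, this divisor is $E$ as a valuation. Over $X'$, both $Y$ and $\widetilde V/Q$ are then $\operatorname{Proj}\bigoplus_{b\ge0}H^0(Y,\cO(-bE))$. This contradicts the smoothness of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
In $\Omega(m,c)$, the coordinate $x_{m-e}$ has $p^{e-1}(p-1)$ nonzero values. The corresponding factor in Theorem \ref{thm:B} tends to $1/(p^{e-1}\Lambda_e)$ as $\LL\to1$. This proves (1). By Lemma \ref{lem:Lambda},
\[
e_\st(X)\le\ell_0+\sum_{m=1}^\nu\ell_m\,p^{m-1}(p-1),
\]
with equality exactly when $\nu=1$ and $\Lambda_1=1$.

We claim that the right side counts indecomposable modules. These are classified by conjugacy classes of triples \cite[\S26]{The}: a vertex $Q$, a source $S$, and an indecomposable projective module of a twisted group algebra of $N_G(Q,S)/Q$. For $Q=Q_m\ne1$, the sources are the $p^{m-1}(p-1)$ Jordan blocks of size prime to $p$, and each is stable under $N_G(Q_m)$. The twist is trivial, because the intertwining maps can be normalized to be the identity on the one-dimensional socle of $S$. Finally, $N_G(Q_m)/Q_m$ has $\ell_m$ indecomposable projective modules, also for $m=0$. This proves (2), and (3) follows from (2) and Lemma \ref{lem:crepant}.
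\end{proof}

\section{Remarks on open problems}\label{s:remarks}

The statement one would like is rationality, with classes of arbitrary varieties allowed as coefficients, and duality for every representation of every finite group. We have neither proved nor disproved it.

Admissibility enters the proof of Theorem \ref{thm:A} in two ways. Commutativity of the Sylow subgroup makes the covers of each type an open subset of a module, with a tame action of $\Gamma$. The condition on $V|_P$ is used only for Proposition \ref{prop:shape}. So, for groups with abelian Sylow subgroups, the theorem extends to every faithful representation satisfying the conclusion of that proposition. For other representations, and for non-abelian Sylow subgroups, one should expect non-linear conditions on the coefficients $f_j$. The reciprocity law of Section \ref{s:rec} does not cover these.

\end{document}
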